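\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp estimates for periodic Zakharov-Shabat operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $g$, $h$ and $J$ be the sequences of gap lengths, of slit
heights and of square roots of actions of a periodic Zakharov-Shabat
operator. We prove two-sided a priori estimates between their
$\ell^p$-norms for all $1\le p\le\infty$. The estimates are optimal up to
an absolute factor, for every $p$ and every size of the norms. If the
largest height $H$ is given, we find the exact constants, both in $\ell^p$
and for arbitrary weights. For weights which increase with $|n|$ we replace
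the known exponential dependence on $H$ by a linear one. The main tool is a
majorization inequality for comb mappings.
\end{abstract}

\section{Introduction and main results}

Let $\mathcal T$ be the Zakharov-Shabat operator in $L^2(\R)\oplus L^2(\R)$,
$$
\mathcal T=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\frac d{dt}+V(t),\qquad
V=\begin{pmatrix}V_1&V_2\\V_2&-V_1\end{pmatrix},
$$
with a real 1-periodic potential $V\in L^1(0,1)$. Its spectrum is the union
of the bands $\sigma_n=[z_{n-1}^+,z_n^-]$, $n\in\Z$. Between them lie the
gaps $g_n=(z_n^-,z_n^+)$, which may be empty. Let $\Delta(z)$ be the
Lyapunov function, that is, half the trace of the monodromy matrix. Then
$\Delta=\cos k$, where the quasimomentum $k(z)=u(z)+iv(z)$ maps the upper
half-plane $\C_+$ conformally onto the comb
$$
K_+(h)=\C_+\setminus\bigcup_{n\in\Z}\Gamma_n,\qquad
\Gamma_n=[\pi n,\pi n+ih_n],
$$
and sends $g_n$ to $\Gamma_n$, see \cite{MO}, \cite{Mi}. The heights
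$h_n\ge0$ tend to zero as $|n|\to\infty$. The actions $A_n$ and the
effective masses $\mu_n^\pm$ are defined by
$$
A_n=\frac2\pi\int_{g_n}v(x)\,dx,\qquad
z-z_n^\pm=\frac{(k(z)-\pi n)^2}{2\mu_n^\pm}(1+o(1))\quad
\text{as }z\to z_n^\pm,
$$
and $\mu_n^\pm=0$ for an empty gap. We write
$$
g=(|g_n|)_{n\in\Z},\quad h=(h_n)_{n\in\Z},\quad J=(J_n)_{n\in\Z},\quad
J_n=A_n^{1/2},\quad H=\|h\|_\infty .
$$
Here $\|\cdot\|_p$ is the norm of $\ell^p$. For a weight $\omega_n\ge1$ and
$p<\infty$ we put $\|f\|_{p,\omega}^p=\sum\omega_n|f_n|^p$.

Korotyaev \cite{K1} obtained two-sided estimates between these sequences in
$\ell^2$. Korotyaev and Kargaev \cite[Theorem 1.1]{KK4} proved for
$1\le p\le2$ that
\begin{equation}\label{old}
\begin{gathered}
\|h\|_p\le C\|g\|_p(1+\|g\|_p^p),\qquad
\|J\|_p\le C\|g\|_p(1+\|g\|_p^p)^{1/2},\\
\|h\|_p\le C\|J\|_p(1+\|J\|_p^p).
\end{gathered}
\end{equation}
(The last two estimates are stated there for $p\ge1$, but they are derived
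from the first.) For $p>2$ they bound $\|h\|_p$ by means of the stronger
norm $\|g\|_q$, $\frac1p+\frac1q=1$. Our aim is to find the optimal form of
\eqref{old} in the whole range $1\le p\le\infty$. For $t\ge0$ define
$$
\Lambda_p(t)=\log\frac e{\max\{1-\frac t\pi,\frac1p\}}
+\frac1p\Big(\frac t\pi\Big)^p,\qquad
\theta_p=\max\Big\{\frac1p,\frac p{p+2}\Big\}.
$$
At $p=\infty$ we take the limits: $\theta_\infty=1$,
$\Lambda_\infty(t)=\log\frac{e\pi}{\pi-t}$ for $t<\pi$, and
$\Lambda_\infty(t)=\infty$ for $t\ge\pi$.

\begin{theorem}\label{T1}
Let $V\in L^1(0,1)$ and $1\le p\le\infty$. Then
\begin{align}
\tfrac12\|g\|_p&\le\|h\|_p\le18\,\|g\|_p\,\Lambda_p(\|g\|_p),\label{T1-1}\\
\tfrac12\|g\|_p&\le\|J\|_p\le4\,\|g\|_p\,\Lambda_p(\|g\|_p)^{1/2},
\label{T1-2}\\
\|J\|_p&\le\|h\|_p\le2\,\|J\|_p\,(1+\|J\|_p)^{\theta_p}.\label{T1-3}
\end{align}
The upper estimates are optimal. There is an absolute constant $c>0$ such
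that for all $p\in[1,\infty]$ and $t>0$
\begin{equation}\label{T1-4}
\begin{gathered}
\sup_{\|g\|_p\le t}\|h\|_p\ge ct\Lambda_p(t),\qquad
\sup_{\|g\|_p\le t}\|J\|_p\ge ct\Lambda_p(t)^{1/2},\\
\sup_{\|J\|_p\le t}\|h\|_p\ge ct(1+t)^{\theta_p},
\end{gathered}
\end{equation}
where the suprema are taken over $V\in L^2(0,1)$ with finitely many open
gaps.
\end{theorem}

The lower estimates in \eqref{T1-1}--\eqref{T1-3} are equalities when only
one gap is open. The theorem shows that the first two estimates in
\eqref{old} hold for every finite $p$, with $C=C(p)$, and that their powers
cannot be lowered. In the third one the correct power is $1+\theta_p$,
which is less than $1+p$ for every $p>1$. We do not determine the best
numerical factors in the upper estimates.

If $H$ is given, then the exact constants can be found. Put
$$
\beta(s)=2\arctan\sinh s,\qquad \alpha(s)=2\log\cosh s,\qquad s\ge0 .
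$$
These are the gap length and the action of the comb all of whose slits have
height $s$. In the next three theorems we assume $H>0$.

\begin{theorem}\label{T2}
Let $V\in L^1(0,1)$. Let $S\subset\Z$ be a finite set such that
$h_n\ge h_m$ for all $n\in S$, $m\notin S$. Then
\begin{equation}\label{T2-1}
\sum_{n\in S}\beta(h_n)\le\sum_{n\in S}|g_n|,\qquad
\sum_{n\in S}\alpha(h_n)\le\sum_{n\in S}A_n .
\end{equation}
Moreover,
\begin{align}
\|h\|_p&\le\frac H{\beta(H)}\|g\|_p
\le\Big(\frac12+\frac H\pi\Big)\|g\|_p,&&1\le p\le\infty,\label{T2-2}\\
\|h\|_p&\le\frac H{\alpha(H)^{1/2}}\|J\|_p
\le\Big(1+\frac H2\Big)^{1/2}\|J\|_p,&&2\le p\le\infty.\label{T2-3}
\end{align}
The constants $H/\beta(H)$ and $H/\alpha(H)^{1/2}$ are best possible for
each such $p$ and each $H$.
\end{theorem}

We turn to weighted norms. Theorem 1.2 of \cite{KK4} compares them for
$p\le2$, with factors ranging from $e^{5H/\pi}$ to $e^{18H/\pi}$. The exact
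factors are as follows.

\begin{theorem}\label{T3}
Let $V\in L^1(0,1)$ and $\kappa=2\sinh H/\beta(H)$, so that
$\kappa\le\cosh H$. Then for all $n\in\Z$
\begin{equation}\label{T3-1}
\begin{aligned}
|g_n|&\le2h_n\le\kappa^{1/2}|g_n|,&\qquad
|g_n|&\le2J_n\le\kappa^{1/4}|g_n|,\\
J_n&\le h_n\le\kappa^{1/4}J_n,&
|g_n|&\le2|\mu_n^\pm|\le\kappa|g_n|.
\end{aligned}
\end{equation}
Hence the same estimates hold for all norms $\|\cdot\|_{p,\omega}$,
$1\le p<\infty$. For each $p$ and $H$ the four upper constants are the
smallest ones valid for all weights.
\end{theorem}

So for arbitrary weights an exponential factor is necessary. For the usual
weights, such as the Sobolev, Gevrey or exponential ones, it is not.

\begin{theorem}\label{T4}
Let $V\in L^1(0,1)$, $1\le p<\infty$, and let
$1\le\omega_0\le\omega_{\pm1}\le\omega_{\pm2}\le\dots$. Then
\begin{equation}\label{T4-1}
\|h\|_{p,\omega}\le90(1+H)\|g\|_{p,\omega},\qquad
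\|J\|_{p,\omega}\le8(1+H)^{1/2}\|g\|_{p,\omega},
\end{equation}
and here $H\le55\Lambda_p(\|g\|_p)$.
\end{theorem}

By Theorem \ref{T2}, the linear growth in the first estimate cannot be
improved even for $\omega_n\equiv1$.

Let us describe the earlier work. Comb mappings were introduced into the
spectral theory of the Hill operator by Marchenko and Ostrovskii \cite{MO},
and into that of $\mathcal T$ by Misyura \cite{Mi}. Garnett and Trubowitz
\cite{GT} studied gaps and bands by means of harmonic measure. The
systematic use of the Lindel\"of principle and of identities for the
actions and effective masses is due to Kargaev and Korotyaev \cite{KK1}. A
priori estimates are applied to inverse problems in \cite{KK2}, \cite{K2},
\cite{K3}. Estimates for a single gap in terms of the neighbouring bands
are given in \cite{K4}, and Molnar \cite{Mo} compared weighted sums of
actions with Sobolev norms of the potential. The sharpness of \eqref{old}
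was considered in \cite{KK3}. It is shown there that the first estimate has
the right order at $p=1$, and that at $p=2$ the best power lies between 2
and 3. Theorem \ref{T1} shows that it is 3. The comb with equal slits is
used in \cite{KK3} to exclude a global estimate of $\|h\|_\infty$ by
$\|g\|_\infty$. Theorem \ref{T2} says that this comb is extremal for all
$p$.

As in \cite{KK4}, all proofs are carried out for conformal mappings, but we
do not use the Dirichlet integral. To obtain \eqref{T2-1} we sum the
translates of a harmonic measure and delete the largest terms one at a
time. This argument is related to the classical proof of the strong
subadditivity of capacity. Then \eqref{T2-1} and the Jensen formula give
the estimate of $H$ by $\|g\|_p$. Theorem \ref{T3} rests on a comparison of
entire functions in the manner of Bernstein and of Duffin and Schaeffer
\cite{DS}, with the classical comparison function $\cos\sqrt{z^2+a}$.

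Section 2 contains the known facts about combs and four local estimates. In
Section 3 we prove the theorems and construct the examples which give
\eqref{T1-4}.

\section{Preliminaries}

Let now $h\in\ell^\infty$ be any nonnegative sequence and
$H=\|h\|_\infty$. Let $z(k)=x+iy$ be a conformal mapping of $K_+(h)$ onto
$\C_+$ with $z(iv)=iv(1+o(1))$ as $v\to\infty$. It is unique up to a real
additive constant. The inverse mapping $k(z)=u+iv$ is continuous up to the
real line. The gaps are $g_n=(z_n^-,z_n^+)$ with $z_n^\pm=z(\pi n\pm0)$,
and $\sigma_n,A_n,J_n,\mu_n^\pm$ are defined as above. We prove the
estimates of Section 1 for every comb with $h_n\to0$. Conversely, every
nonnegative $h\in\ell^2$ is the sequence of heights of some
$V\in L^2(0,1)$, see \cite{Mi}, \cite{K2}. Hence for the statements on
sharpness it is enough to exhibit combs with finitely many slits.

The following facts can be found in \cite{MO}, \cite{KK1}. On each band
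$v=0$ and $u$ increases by $\pi$. On $g_n$ we have $u=\pi n$, the function
$v$ is concave with maximum $h_n$, and
\begin{equation}\label{circle}
v(x)^2\ge(x-z_n^-)(z_n^+-x),\qquad
\frac{|g_n|^2}4\le A_n\le\frac2\pi h_n|g_n| .
\end{equation}
If $Pf$ denotes the Poisson integral of $f$ in $\C_+$, then
\begin{equation}\label{poisson}
v(z)=y+(Pv)(z),\qquad y\le v(z)\le y+H .
\end{equation}
In particular $u'(x)\ge1$ inside the bands. The function $\Delta=\cos k$ is
real entire and $|\Delta(z)|\le\cosh(|y|+H)$. Conversely, a nonconstant
real entire function $\Delta$ such that $\Delta^2-1$ has only real zeros is
the cosine of a mapping onto a comb, and the moduli of its critical values
are the numbers $\cosh h_n$.

For every bounded $f\ge0$ we have
\begin{equation}\label{limit}
\lim_{v\to\infty}\pi v\,(Pf)(z(iv))=\int_\R f(x)\,dx,
\end{equation}
by the Fatou lemma and since the Poisson kernel is at most $1/(\pi y)$.
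Thus $|g_n|$ and $|\sigma_n|$ are the limits of $\pi v$ times the harmonic
measures at $iv$ of $\Gamma_n$ and of $[\pi n-\pi,\pi n]$. This gives the
Lindel\"of principle: {\it if $\tilde h_m\ge h_m$ for all $m$, then}
\begin{equation}\label{lind}
|\sigma_n(\tilde h)|\le|\sigma_n(h)|\quad\text{for all }n,\qquad
|g_n(\tilde h)|\le|g_n(h)|\quad\text{if }\tilde h_n=h_n .
\end{equation}
We use the maximum principle for bounded functions in the form which allows
a countable exceptional set on the boundary. For this and other standard
facts of potential theory see \cite{R}.

Denote by $\Omega(s)$ the uniform comb, for which $h_n=s$ for all $n$. Its
mapping is given by $\cos k=\cosh s\cos z$. Hence its gaps have length
$\beta(s)$, and its bands have length
\begin{equation}\label{band}
\pi-\beta(s)=4\arctan e^{-s}\in[\pi e^{-s},4e^{-s}].
\end{equation}
Since $v-y\to\log\cosh s$ as $y\to\infty$, its actions equal $\alpha(s)$ by
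\eqref{poisson}.

We also need the following continuity property. {\it If uniformly bounded
sequences $h^{(j)}$ converge to $h$ coordinatewise, then $|g_n|$, $A_n$ and
$\mu_n^\pm$ converge for each $n$.} Indeed, normalize the mappings by
$x(iv_0)=0$ for a fixed large $v_0$. The Carath\'eodory kernel theorem and
\eqref{poisson} give $k^{(j)}\to k$ in $\C_+$. By the Vitali theorem
$\Delta^{(j)}\to\Delta$ locally uniformly in $\C$, and by the Hurwitz
theorem the points $z_n^\pm$ converge. Finally, $\cosh v=|\Delta|$ on the
gaps and $|\mu_n^\pm|=|\Delta'(z_n^\pm)|$.

Our first two lemmas compare the comb with a single slit.

\begin{lemma}\label{L1}
If $0\le s<h_n$, then $|\{x\in\R:v(x)>s\}|\ge2(h_n-s)$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of this set. In $K_+(h)\cap\{v>s\}$ the function
$(Pf)(z(k))$ is nonnegative and has boundary value 1 on all slits. So it
majorizes the harmonic measure of the slit in $\{v>s\}\setminus\Gamma_n$.
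The last domain is a comb with one slit of height $h_n-s$, whose gap has
length $2(h_n-s)$. It remains to apply \eqref{limit}.
\end{proof}

\begin{lemma}\label{L2}
For each $n\in\Z$
\begin{equation}\label{local}
A_n\le h_n^2\le A_n+\sum_{m\ne n}A_m
\min\Big\{1,\frac{h_n^2}{2\pi^2(m-n)^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=0$ and let $X+iY=\sqrt{k^2+h_0^2}$ be the mapping of
$\C_+\setminus\Gamma_0$ onto $\C_+$. The function $\varphi=v-Y$ is harmonic
in $K_+(h)$, satisfies $0\le\varphi\le\min\{h_0,v\}$, and
$v\varphi(iv)\to h_0^2/2$. Hence \eqref{limit} gives
$$
h_0^2=\frac2\pi\int_\R\varphi(k(x))\,dx .
$$
On $\Gamma_0$ we have $\varphi=v$. Next, $XY=uv$ and
$X^2=u^2+h_0^2+Y^2-v^2\le u^2+h_0^2$. Thus for $u\ne0$ we get
$Y\ge v(1+h_0^2/u^2)^{-1/2}$ and $\varphi\le vh_0^2/(2u^2)$. This proves
\eqref{local}.
\end{proof}

The next lemma is the sharp converse to the first inequality in
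\eqref{circle}.

\begin{lemma}\label{L3}
Let $0\le s<h_n$ and $\{x\in g_n:v(x)>s\}=(x^-,x^+)$. Then, with
$\kappa=2\sinh H/\beta(H)$,
\begin{equation}\label{shape}
v(x)^2-s^2\le\kappa\,(x-x^-)(x^+-x),\qquad x\in(x^-,x^+).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\cosh H$ and $b=\beta(H)/2$. Then $M\cos b=1$ and
$\kappa=M\sin b/b$. For $0\le\zeta\le b^2$ define $w(\zeta)\ge0$ by
$\cosh w=M\cos\sqrt\zeta$. This function decreases from $H$ to 0. We claim
that
\begin{equation}\label{wprime}
-\frac{d(w^2)}{d\zeta}=M\,\frac w{\sinh w}\,\frac{\sin r}r\le\kappa,
\qquad r=\sqrt\zeta .
\end{equation}
The middle expression tends to $\kappa$ as $r\to b$. Since
$dw/dr=-\coth w\tan r$, its logarithmic derivative in $r$ equals
$$
\tan r\,\Big[\Big(\coth w-\frac1w\Big)\coth w
-\Big(\frac1r-\cot r\Big)\cot r\Big].
$$
The first product in the brackets is at least $\frac13$ and the second is
at most $\frac13$. Indeed, these are the Cusa-Huygens inequalities
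$3\sinh\xi\le\xi(2+\cosh\xi)$ at $\xi=2w$ and $3\sin\xi\le\xi(2+\cos\xi)$
at $\xi=2r$, valid for all $\xi\ge0$. This proves \eqref{wprime}.

After a translation we have $x^\pm=\pm l$. Define $\zeta_s\in(0,b^2]$ by
$w(\zeta_s)=s$ and put $a=\zeta_s-l^2$. Consider the entire functions
$$
f=(-1)^n\Delta,\qquad f_0(z)=M\cos\sqrt{z^2+a},\qquad
G(z)=\frac{\sin\sqrt{z^2+a}}{\sqrt{z^2+a}} .
$$
We have $f(\pm l)=f_0(\pm l)=\cosh s$ and $G>0$ on $[-l,l]$. The zeros of
$G$ are $x_j=\operatorname{sign}j\,\sqrt{\pi^2j^2-a}$, $j\ne0$. They satisfy
$|x_j|>l$ and $G'(x_j)=(-1)^jx_j/(\pi j)^2$. The function
$$
F(z)=\frac{f(z)-f_0(z)}{(z^2-l^2)G(z)}
$$
is $O(1/N)$ on the circles $|z|=\pi(N+\frac12)$, because there
$|G(z)|\ge ce^{|y|}/|z|$ for large $N$. By the residue theorem
$$
F(z)=\sum_{j\ne0}\frac{\pi^2j^2\,\big(M-(-1)^jf(x_j)\big)}
{(x_j^2-l^2)\,x_j\,(x_j-z)} .
$$
Since $|f|\le M$ on $\R$, all terms are nonnegative on $(-l,l)$. Hence
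$f\le f_0$ there.

Let $|x|<l$ and $\zeta=\max\{x^2+a,0\}$. Then $v(x)\le w(\zeta)$. This
follows from $f\le f_0$ if $\zeta>0$, and from $v\le H$ if $\zeta=0$. Now
\eqref{wprime} gives
$v(x)^2-s^2\le\kappa(\zeta_s-\zeta)\le\kappa(l^2-x^2)$.
\end{proof}

Finally, we estimate a height by the gaps lying on one side of it.

\begin{lemma}\label{L4}
There are numbers $K_{nm}\ge0$, $n<m$, such that for all $n$
\begin{equation}\label{side}
\frac{h_n}{36(1+H)}\le|g_n|+\sum_{m>n}K_{nm}|g_m|,
\end{equation}
and
\begin{equation}\label{schur}
\sum_{n:\,n<m}K_{nm}\le\frac12,\qquad
\sum_{m:\,m>n,\ h_m\le h_n}K_{nm}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $K_{nm}=0$ if $h_nh_m=0$, and otherwise
$$
K_{nm}=\frac1{|g_m|}\int_{g_m}
\min\Big\{\frac1{h_n},\frac{v(x)}{v(x)^2+\pi^2(m-n)^2}\Big\}dx .
$$
If $0<h_m\le h_n$, then $K_{nm}\le2h_n/(h_n^2+\pi^2(m-n)^2)$. So both
estimates \eqref{schur} follow from
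$\sum_{j\ge1}s/(s^2+\pi^2j^2)\le\frac12$, $s>0$.

It is enough to prove \eqref{side} for $n=1$ and $h_1>0$. Let
$D=\C_+\setminus\{u\le0,\,v\le H\}$. Let $\varphi$ be the harmonic measure
of $\Gamma_1$ in $D\setminus\Gamma_1$, extended by zero outside $D$. It is
subharmonic in $K_+(h)$ and vanishes on $\Gamma_m$, $m\le0$. The positive
harmonic function $h_1v/|k-\pi|^2$ is at least 1 on $\Gamma_1$, so
$\varphi\le\min\{1,h_1v/|k-\pi|^2\}$. The maximum principle and
\eqref{limit} give
\begin{equation}\label{lam}
\lambda:=\lim_{v\to\infty}\pi v\varphi(iv)\le\int_\R\varphi(k(x))\,dx
\le|g_1|+h_1\sum_{m>1}K_{1m}|g_m| .
\end{equation}
It remains to show that
\begin{equation}\label{lam2}
\lambda\ge\frac{h_1\max\{1,h_1\}}{36(1+H)}
\end{equation}
and to divide \eqref{lam} by $\max\{1,h_1\}$.

The Schwarz-Christoffel integral
$\Phi(\zeta)=\int_0^\zeta\sqrt{1+2H/(\pi\xi)}\,d\xi$ maps $\C_+$ onto $D$.
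It satisfies $\Phi(\zeta)\sim\zeta$ at infinity and
$|\Phi'(\zeta)|\le1+\sqrt{H/|\zeta|}$. The preimage of $\Gamma_1$ is an arc
with ends $\zeta_1>0$ and $\zeta_2\in\C_+$. Let $E$ be the union of this
arc and its reflection in $\R$. Mapping $\C\setminus E$ onto the exterior
of a real segment, we see that $\lambda$ is four times the logarithmic
capacity of $E$. Since $E$ is a continuum,
$\lambda\ge\operatorname{diam}E\ge d:=|\zeta_2-\zeta_1|$.

Integration of $\Phi'$ over the segment $[\zeta_1,\zeta_2]$ gives
$h_1\le d+3\sqrt{Hd}$. Hence $d\ge h_1^2/(36H)$, which proves \eqref{lam2}
for $h_1\ge1$. Let $h_1<1$. From
$\pi=\Phi(\zeta_1)\le\zeta_1+2\sqrt{H\zeta_1}$ we get $\zeta_1\ge1/(1+H)$.
If $d\ge\zeta_1/2$, then \eqref{lam2} follows. Otherwise
$|\Phi'|\le3(1+H)$ on the segment. Then $h_1\le3(1+H)d$, and \eqref{lam2}
follows again.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
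We may assume that the heights $h_n$, $n\in S$, are positive. Arrange them
as $a_1\ge\dots\ge a_N$, and let $E=\bigcup_{n\in S}g_n$. We treat both
inequalities \eqref{T2-1} together. Let $\chi$ be one of the two harmonic
functions $\chi(k)=1$, $\chi(k)=\Im k$, and put
$$
U(k)=(Pf)(z(k)),\qquad f(x)=\chi(k(x))\,{\bf 1}_E(x).
$$
The function $U$ extends continuously to $\C_+$. It equals $\chi$ on the
slits $\Gamma_n$, $n\in S$, it vanishes on the other slits, and
$0\le U\le\chi$. At the points of $\Gamma_n$, $n\in S$, it touches its
harmonic majorant $\chi$, so it satisfies the super-mean-value inequality
there. The other slits do not meet $\Omega(a_N)$. Hence all translates
$U_m(k)=U(k+\pi m)$, $m\in\Z$, are superharmonic in $\Omega(a_N)$.

By the maximum principle, $U$ is at most a multiple of the harmonic measure
in $\C_+$ of a large interval. Thus $U=O(v/|k|^2)$ at infinity, and
$\sum U_m$ converges locally uniformly in $\C_+$. Define
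$$
T_j(k)=\inf_{B\subset\Z,\ \#B=j}\ \sum_{m\notin B}U_m(k),\qquad
0\le j\le N .
$$
This is the sum of the $U_m(k)$ with the $j$ largest terms deleted. It is
continuous in $\C_+$, since $k\mapsto(U_m(k))_m$ is continuous in the norm
of $\ell^1$. Being a continuous infimum of superharmonic functions, $T_j$
is superharmonic in $\Omega(a_N)$.

Let $W_j$ be the bounded harmonic function in $\Omega(a_j)$ with boundary
values $\chi$ on the slits and 0 on $\R\setminus\pi\Z$. We extend it by
$\chi$ to the slits. We claim that
\begin{equation}\label{ind}
T_j\ge W_{j+1}+\dots+W_N\quad\text{in }\C_+,\qquad0\le j\le N .
\end{equation}
For $j=N$ this says that $T_N\ge0$. Suppose that \eqref{ind} holds for some
$j\ge1$. Let $k$ lie on a slit of $\Omega(a_j)$. Then at least $j$ of the
points $k+\pi m$ lie on slits $\Gamma_n$ with $n\in S$. So at least $j$ of
the numbers $U_m(k)$ take the largest possible value $\chi(k)$, and
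$$
T_{j-1}(k)=\chi(k)+T_j(k)\ge W_j(k)+\dots+W_N(k).
$$
In $\Omega(a_j)$ the left side is nonnegative and superharmonic. The right
side is bounded and harmonic there, and it vanishes on $\R\setminus\pi\Z$.
By the maximum principle the inequality holds in $\Omega(a_j)$ as well.
This proves \eqref{ind}.

Let $v_0>H$. Above the line $v=v_0$ the function $U$ is the Poisson
integral of its values on this line. Hence, by \eqref{limit},
$$
\int_0^\pi T_0(u+iv_0)\,du=\int_\R U(u+iv_0)\,du
=\lim_{v\to\infty}\pi vU(iv)=\int_E\chi(k(x))\,dx .
$$
In the $z$-plane of the uniform comb, $W_j$ is the Poisson integral of a
$\pi$-periodic function. So as $v\to\infty$ the function $\pi W_j$ tends,
uniformly in $u$, to $\beta(a_j)$ if $\chi=1$ and to $\frac\pi2\alpha(a_j)$
if $\chi=\Im k$. We integrate \eqref{ind} with $j=0$ over
$[iv_0,\pi+iv_0]$, let $v_0\to\infty$, and obtain \eqref{T2-1}.

Since $h_n\to0$, \eqref{T2-1} shows that for every $N$ the sum of the $N$
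largest numbers $\beta(h_n)$ is at most the sum of the $N$ largest gap
lengths. The same is true for $\alpha(h_n)$ and $A_n$. Such a weak
majorization implies the inequality of all $\ell^r$-norms, $r\ge1$ (the
Tomi\'c-Weyl theorem, see \cite{MOA}). Thus
$$
\|(\beta(h_n))\|_p\le\|g\|_p\quad(p\ge1),\qquad
\|(\alpha(h_n))\|_{p/2}\le\|J\|_p^2\quad(p\ge2).
$$
The functions $\beta(s)$ and $\alpha(\sqrt s)$ are concave. Hence
$\beta(h_n)\ge h_n\beta(H)/H$ and $\alpha(h_n)\ge h_n^2\alpha(H)/H^2$, which
gives the first inequalities in \eqref{T2-2}, \eqref{T2-3}. The second ones
follow from
\begin{equation}\label{elem}
\beta(s)\ge2\arctan s\ge\frac{2\pi s}{\pi+2s},\qquad
\alpha(s)\ge\frac{2s^2}{2+s}.
\end{equation}
Here the bound for $\arctan s$ is the inequality $1/r-\cot r\le2/\pi$ on
$(0,\pi/2)$, and the bound for $\alpha$ is checked by differentiation.

To prove the sharpness take $h_n=H\min\{1,(N+1-|n|/N)_+\}$, $N\to\infty$.
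Neighbouring heights differ by at most $H/N$, so every coordinatewise limit
of translates of these combs is a uniform comb. By the continuity property,
$|g_n|-\beta(h_n)$ and $A_n-\alpha(h_n)$ tend to zero uniformly in $n$.
There are $2N^2+1$ slits of height $H$ and fewer than $2N$ other slits.
Therefore $\|h\|_p/\|g\|_p\to H/\beta(H)$ and
$\|h\|_p/\|J\|_p\to H/\alpha(H)^{1/2}$.
\end{proof}

To deduce Theorem \ref{T1} we have to estimate the largest height.

\begin{lemma}\label{L5}
Let $h_n\to0$, $1\le p\le\infty$ and $t=\|g\|_p<\infty$. Then
\begin{equation}\label{height}
H\le\log\frac e{1-t/\pi}\quad\text{if }t<\pi,\qquad
H\le3\log(ep)+\frac{55}p\Big(\frac t\pi\Big)^p\quad\text{if }p<\infty .
\end{equation}
In particular, $H\le55\Lambda_p(t)$ and
$\frac12+\frac H\pi\le18\Lambda_p(t)$.
\end{lemma}

\begin{proof}
By \eqref{T2-1}, $\beta(H)\le t$. Together with \eqref{band} this gives the
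first estimate.

Let $p<\infty$. Define $s$, $\beta$ and $Y$ by
$$
\beta=\beta(s)=\frac{\pi p}{p+1},\qquad
Y=\Big(\frac t\beta\Big)^p\le e\Big(\frac t\pi\Big)^p .
$$
By \eqref{band}, $s\le\log(8p/\pi)\le\log(ep)$. So we may assume that
$H>s$. Let $S=\{n:h_n>s\}$ and $N=\#S$. By \eqref{T2-1} and the H\"older
inequality, $N\beta\le\sum_S|g_n|\le N^{1-1/p}t$. Hence
\begin{equation}\label{NY}
1\le N\le Y,\qquad\sum_{n\in S}|g_n|\le\pi Y .
\end{equation}
Lemma \ref{L1} now gives $H\le s+\pi Y/2$, which is enough for $p\le2$.

Let $p>2$. We pass to the comb $\tilde h_n=\max\{h_n,s\}$. Until the end of
the proof $u$ and $v$ refer to this comb. We compare it with $K_+(h)$ and
with $\Omega(s)$ by means of \eqref{lind}, and get
\begin{equation}\label{tilde}
|\tilde g_n|\le|g_n|\ \ (n\in S),\qquad
|\tilde g_n|\le\beta\ \ (n\notin S),\qquad
|\tilde\sigma_n|\le\pi-\beta\ \ (n\in\Z).
\end{equation}
We may assume that $v(0)=H$. The even extension of $v$ to $\C$ is
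subharmonic, with Riesz measure $\frac1\pi du(x)$ on $\R$. Let $m(\rho)$ be
the mean of $v-|y|$ over the circle $|z|=\rho$. The mean of $|y|$ is
$2\rho/\pi$, so the Jensen formula reads
\begin{equation}\label{jensen}
H=m(\rho)+\frac1\pi\int_0^\rho\frac{D(r)}r\,dr,\qquad
D(r)=\int_{-r}^r(1-u'(x))\,dx .
\end{equation}

First we choose $\rho$. Let $E=\bigcup_{n\in S}\tilde g_n$, so that
$|E|\le\pi Y$. By \eqref{poisson}, $v-y\le s+(H-s)P{\bf1}_E$. The integral
of $P{\bf1}_E$ over each horizontal line equals $|E|$. So its mean over the
upper half of the disc $|z|<4Y$ is at most $\frac12$. Hence
$m(\rho)\le(H+s)/2$ for some $\rho\le4Y$.

Next we estimate $D(r)$. Clearly $D(r)\le2r$. Let $r\ge\pi/2$ and $D(r)>0$.
If $[-r,r]$ meets $j$ gaps, then it contains the $j-1$ bands between them.
Thus $\pi(j-1)<2r$ and $j\le4r/\pi$. By \eqref{tilde}, each of these bands
contributes at most $-\beta$ to $D(r)$. The remaining pieces of bands
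contribute at most zero, since $u'\ge1$. Therefore
$D(r)\le\beta+\sum(|\tilde g_n|-\beta)$, where the sum is over the $j$
gaps. The terms with $n\notin S$ are nonpositive. If there are $\nu$ terms
with $n\in S$, then their sum is at most
$$
\nu^{1-1/p}t-\nu\beta=\beta\nu\big((Y/\nu)^{1/p}-1\big)
\le\frac{2\beta}p\sqrt{\nu Y},
$$
because $\xi^{2/p}-1\le\frac2p(\xi-1)$ for $\xi>0$. As $\nu\le j$, we get
$D(r)\le\pi+\frac4p\sqrt{\pi rY}$ for all $r\ge\pi/2$.

Now \eqref{jensen} and the inequality $1+\log(Y/p)\le Y/p$ give
$$
\frac{H-s}2\le1+\log\frac{8Y}\pi+\frac{16}{\sqrt\pi}\,\frac Yp
\le\log(ep)+10.1\,\frac Yp .
$$
Since $20.2\,e<55$, this proves \eqref{height}. Denote by $L\ge1$ the
logarithmic term of $\Lambda_p(t)$. The two estimates \eqref{height} give
$H\le3L+\frac{55}p(t/\pi)^p$, and the last assertions follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}, estimates
\eqref{T1-1}--\eqref{T1-3}]
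By \eqref{circle} and \eqref{local}, $|g_n|\le2J_n\le2h_n$. This gives the
lower estimates. The upper estimate \eqref{T1-1} follows from \eqref{T2-2}
and Lemma \ref{L5}. By \eqref{circle} and the Cauchy inequality,
$\|J\|_p^2\le\frac2\pi\|h\|_p\|g\|_p$, which gives \eqref{T1-2}.

We prove \eqref{T1-3}. Let $0<\tau=\|J\|_p<\infty$. If $p\le2$, then
$\sum A_m\le\tau^2$. So the terms of \eqref{local} with $\pi|m-n|>\tau$
contribute at most $h_n^2/2$. Hence
$$
h_n^p\le\Big(2\sum_{\pi|m-n|\le\tau}A_m\Big)^{p/2}
\le2^{p/2}\sum_{\pi|m-n|\le\tau}J_m^p .
$$
Summing over $n$ we get $\|h\|_p\le\sqrt2\,\tau(1+\tau)^{1/p}$.

Let $p\ge2$ and suppose that $H\ge2$. Put $S=\{n:h_n>H/2\}$, $N=\#S$ and
$\Sigma=\sum_SA_n$. By \eqref{T2-1} and \eqref{elem},
$\Sigma\ge N\alpha(H/2)\ge NH/\pi$. Lemma \ref{L1} with $s=H/2$ gives
$\Sigma\ge H^2/\pi$. Therefore
$$
\frac1\pi(NH)^{1-2/p}(H^2)^{2/p}\le\Sigma\le N^{1-2/p}\tau^2,
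$$
that is, $H^{1+2/p}\le\pi\tau^2$. Thus in all cases
$H\le\max\{2,\pi\tau^{2\theta_p}\}$, and \eqref{T2-3} gives \eqref{T1-3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $h_n>0$. By definition, $2|\mu_n^\pm|$ is the limit of
$v(x)^2/|x-z_n^\pm|$ as $x\to z_n^\pm$ inside $g_n$. By \eqref{circle} and
Lemma \ref{L3} with $s=0$,
\begin{equation}\label{ratio}
1\le\frac{v(x)^2}{(x-z_n^-)(z_n^+-x)}\le\kappa,\qquad x\in g_n .
\end{equation}
This gives the three estimates in \eqref{T3-1} which contain $|g_n|$. The
inequality $J_n\le h_n$ is contained in \eqref{local}. Further,
\eqref{shape} at the maximum point of $v$ gives
$x^+-x^-\ge2\kappa^{-1/2}\sqrt{h_n^2-s^2}$. Integrating in $s$ we obtain
$$
A_n\ge\frac4{\pi\sqrt\kappa}\int_0^{h_n}\sqrt{h_n^2-s^2}\,ds
=\frac{h_n^2}{\sqrt\kappa}.
$$

To prove the sharpness we use the notation of Lemma \ref{L3}. Let
$\Delta(z)=M\cos\sqrt{z^2+b^2-l^2}$, $0<l<b$. All zeros of $\Delta^2-1$ are
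real. The corresponding comb has $h_n=H$ for $n\ne0$ and $g_0=(-l,l)$. On
this gap $v(x)=w(x^2+b^2-l^2)$. Since \eqref{wprime} becomes an equality as
$\zeta\to b^2$, the ratio \eqref{ratio} for $n=0$ tends to $\kappa$
uniformly as $l\to0$. So the four upper constants are attained in the limit
at $n=0$. By the continuity property we may remove all sufficiently distant
slits. For the weighted norms we then take $\omega_n=1$, $n\ne0$, and let
$\omega_0\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
We may assume that $g\in\ell^p$. Then $h\in\ell^p$ by \eqref{T2-2}. Fix
$n_0\in\Z$ and let $\|\cdot\|$ be the $\ell^p$-norm over the indices
$n\ge n_0$. We multiply \eqref{side} by $h_n^{p-1}$ and sum over
$n\ge n_0$. The terms $|g_n|$ contribute at most $\|h\|^{p-1}\|g\|$. By
\eqref{schur} and the Schur test, the part of the matrix $(K_{nm})$ where
$h_m\le h_n$ has norm at most 1 in $\ell^p$. So it also contributes at most
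$\|h\|^{p-1}\|g\|$. In the remaining terms $h_n^{p-1}\le h_m^{p-1}$, and by
\eqref{schur} they contribute at most $\frac12\|h\|^{p-1}\|g\|$. Hence
$$
\sum_{n\ge n_0}h_n^p\le\big(90(1+H)\big)^p\sum_{n\ge n_0}|g_n|^p .
$$
By reflection the same holds for the sums over $n\le n_0$. The weight
$\omega$ is a sum of indicators of such half-lines with nonnegative
coefficients. This proves the first estimate in \eqref{T4-1}. The second
follows from
$\|J\|_{p,\omega}^2\le\frac2\pi\|h\|_{p,\omega}\|g\|_{p,\omega}$, and the
bound for $H$ is in Lemma \ref{L5}.
\end{proof}

It remains to prove \eqref{T1-4}. For this we construct two families of
combs. Below $c$ and $C$ denote positive absolute constants.

\medskip\noindent{\bf Example 1. Equal gaps.} Let $N\ge2$ and $l>0$.
Consider all $h$ supported in $\{1,\dots,N\}$ for which $|g_n|\le l$ for
every $n$. They form a compact set, by continuity and since $2H\le Nl$ by
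Lemma \ref{L1}. Take an element with the largest $\sum h_n$. If $|g_n|<l$
for some $n\in\{1,\dots,N\}$, then by \eqref{lind} we could increase $h_n$
a little. So $|g_1|=\dots=|g_N|=l$.

Let $[z_1^-,z_N^+]=[-R,R]$ and $\delta=\pi-\beta(H)$. By \eqref{lind} all
bands have length at least $\delta$. Thus $2R\ge Nl+(N-1)\delta$. The
function $k$ extends analytically to $\C\setminus[-R,R]$, and by
\eqref{poisson} we have $k'(z)-1=\frac1{\pi z^2}\int v\,dx+O(z^{-3})$.
Integrating $(k'(z)-1)\sqrt{z^2-R^2}$ around $[-R,R]$ we get
$$
\int_\R v\,dx=\int_{-R}^R\psi(x)(1-u'(x))\,dx,\qquad
\psi(x)=\sqrt{R^2-x^2}.
$$
For $I_n=\sigma_n\cup g_n$, $2\le n\le N$, we have
$$
\frac1\pi\int_{I_n}\psi u'\,dx\le\sup_{I_n}\psi
\le\frac1{l+\delta}\int_{I_n}\psi\,dx+\int_{I_n}|\psi'|\,dx .
$$
Summing over $n$ we obtain
\begin{equation}\label{ex1}
\int_\R v\,dx\ge\frac{\pi R^2}2\Big(1-\frac\pi{l+\delta}\Big)-2\pi R .
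\end{equation}
We note two consequences. First, let $l=\pi(1+1/p)$ and $N\ge10p$. Then the
right side of \eqref{ex1} is at least
$R(\frac{\pi^2N}{4p}-2\pi)\ge RN/p\ge lN^2/(2p)$. Using also $2H\le Nl$ and
\eqref{circle}, we get
\begin{equation}\label{ex2}
\sum h_n\ge\frac{N^2}{2p},\qquad\sum A_n\ge\frac{N^2}p,\qquad
A_n\le4\pi N .
\end{equation}
Second, for any $l$ the left side of \eqref{ex1} is at most $2RH$. Since
$2R\ge(N-1)(l+\delta)$, this and \eqref{band} give
\begin{equation}\label{ex3}
\pi e^{-H}\le\delta\le\pi-l+\frac{8(H+\pi)}{\pi(N-1)} .
\end{equation}

\medskip\noindent{\bf Example 2. Dyadic screening.} Let $N=2^r$, $r\ge1$.
Put $h_n=N+4\pi\gcd(n,N)$ for $0\le n\le N$, and $h_n=0$ otherwise. We show
that
\begin{equation}\label{ex4}
\|h\|_p\ge N^{1+1/p},\qquad\|J\|_p\le\|J\|_1\le CN .
\end{equation}
Only the last inequality needs a proof. Put $d_j=\pi N2^{-j}$ and
$H_j=N+4d_j$, $0\le j\le r$. We say that a slit has level $j$ if its height
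is $H_j$. There are at most $2^{j+1}$ such slits. For $i<r$ the part of the
comb where $0<u<\pi N$, $H_{i+1}<v<H_i$ consists of rectangles of width
$d_i$ and height $2d_i$. Their vertical sides lie on slits of levels at
most $i$. On the horizontal midline of such a rectangle, the harmonic
measure of its two horizontal sides is at most
$4/(\pi\sinh\pi)<\frac18$, by comparison with a half-strip.

Fix $j\ge1$ and let $\varphi$ be the harmonic measure in $K_+(h)$ of the
slits of level $j$. For $i<j$ let $m_i$ be the supremum of $\varphi$ on the
midlines at height $(H_i+H_{i+1})/2$. These midlines separate the slits of
level $j$ from infinity. By the maximum principle, $\varphi\le m_i$ in the
unbounded part of the comb which they cut off. Hence
$m_{i-1}\le m_i/8$. Also $m_{j-1}\le\frac18$, and so $m_0\le8^{-j}$. Let
$B=[0,\pi N]\times[0,H_0]$. In $\C_+\setminus B$ the function $\varphi$ is
at most $8^{-j}$ times the harmonic measure of $B$. The shape of $B$ does
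not depend on $N$. So by \eqref{limit} the gaps of level $j$ have total
length at most $CN8^{-j}$. The same comparison gives this for $j=0$. Since
$A_n\le CN|g_n|$, the Cauchy inequality bounds the sum of $J_n$ over level
$j$ by $CN2^{-j}$. This proves \eqref{ex4}.

\begin{proof}[\bf Proof of Theorem \ref{T1}, estimates \eqref{T1-4}]
For a single slit $|g_0|=2h_0=2J_0$. So it is enough to prove the third
estimate for large $t$, and the first two when $\Lambda_p(t)$ exceeds a
large absolute constant.

For $p\le2$ the third estimate follows from \eqref{ex4}, where we take the
largest $N=2^r$ with $CN\le t$. For $p\ge2$ we use Example 1 with $l=2\pi$.
By \eqref{ex2}, applied with $p=1$, this comb satisfies
$\|h\|_p\ge\frac12N^{1+1/p}$ and $\|J\|_p\le4N^{1/2+1/p}$. It remains to
take $N=\lfloor(t/4)^{2\theta_p}\rfloor$.

We turn to the first two estimates. The case $p=\infty$, $t\ge\pi$ follows
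from the case $t<\pi$ by letting $t\to\pi$. In the other cases write
$$
\Lambda_p(t)=L+Q,\qquad L=\log\frac e\eta,\quad
\eta=\max\Big\{1-\frac t\pi,\frac1p\Big\},\quad
Q=\frac1p\Big(\frac t\pi\Big)^p,
$$
with $Q=0$ for $p=\infty$.

Let $Q\ge L$. Then we may assume that $Q\ge30$. Take Example 1 with
$l=\pi(1+1/p)$ and $N=\lfloor pQ/e\rfloor\ge pQ/3$. Then
$\|g\|_p=N^{1/p}l\le t$ and $N^{1/p}\ge t/(3\pi)$. By \eqref{ex2} and the
H\"older inequality,
$$
\|h\|_p\ge N^{1/p}\frac N{2p}\ge ctQ,\qquad
\|J\|_p\ge cN^{1/p}\Big(\frac Np\Big)^{1/2}\ge ctQ^{1/2}.
$$
For $p<2$ the bound for $J$ uses
$\|J\|_1\ge\sum A_n/\|J\|_\infty\ge cN^{3/2}$.

Let $Q<L$. Then we may assume that $L$ is large. Also $t\le3\pi$, because
$(t/\pi)^p<p\log(ep)\le p^2$ for finite $p$. Take Example 1 with
$N=\lceil1/\eta\rceil$ and $l=\pi(1-\eta)N^{-\eta}$. Then
$\|g\|_p\le\pi(1-\eta)\le t$ and $\pi-l\le\pi\eta(1+\log N)$. Hence
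\eqref{ex3} gives $e^{-H}\le C(L+H)e^{-L}$. For large $L$ this forces
$H\ge L/2$. By \eqref{T2-1} and \eqref{elem} we conclude that
$$
\|h\|_p\ge H\ge ctL,\qquad\|J\|_p\ge\alpha(H)^{1/2}\ge ctL^{1/2}.
$$
Since $\Lambda_p(t)\le2\max\{L,Q\}$, the proof is complete.
\end{proof}

\end{document}
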